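\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mct}{\mathcal{M}^{\mathrm{ct}}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\aj}{\mathrm{aj}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\y}{\mathsf{y}}

\title{Product cycles and the kernel of the $\lambda_g$-pairing}
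\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalized product cycles on powers of the universal abelian variety
give tautological classes on the moduli spaces of curves of compact
type. Canning et al.\ conjectured that these classes lie in the kernel
of the $\lambda_g$-pairing and asked whether they generate it. We prove
the conjecture and answer the question in the negative. We also show
that the Torelli pull-back of the non-tautological part of
$[\A_1\times\A_{g-1}]$ is non-zero for every $g\ge 8$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite{Pet} Petersen showed that the $\lambda_g$-pairing on the
tautological ring $R^*(\Mct_{g,n})$ of the moduli space of curves of
compact type is degenerate for $(g,n)=(2,8)$. This is extended
in~\cite{CLS} to all $g\ge2$ with $2g+n\ge12$. The kernel of the pairing
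is called the Gorenstein kernel. Canning, Oprea, and
Pandharipande~\cite{COP} found a geometric source for it: the Torelli
pull-back of the non-tautological part $\Delta_g$ of the cycle
$[\A_1\times\A_{g-1}]$ always lies in the kernel, and spans it for $g=6$.

In~\cite{CDF} this construction is extended to a family of classes
$\aj^*\Delta_{g,s}\in R^*(\Mct_{g,2s})$. The authors conjecture that they
all lie in the Gorenstein kernels, prove this for $s=1$, and ask whether
these classes generate the Gorenstein kernels for all $g$ and $n$.

In this paper we prove the conjecture and show that the answer to the
question is no. We write down a class in the kernel in genus $4$, as a
combination of nine strata with coefficients in a local system, and
prove that it cannot be obtained from the product cycles by tautological
operations. It gives such a class on $\Mct_g$ for every large $g$. In the
opposite direction, we prove that $\Tor^*\Delta_g$ is non-zero and does
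not come from lower genus whenever there is a cusp form of weight $2g$.
So the product cycles give new generators in almost every genus, but
they are not enough.

\subsection*{Organization of the paper}
Section~\ref{sec:statements} contains the statements, the formula for the
new class, and its properties. Section~\ref{sec:proofs} begins with the
cohomological facts that we use and continues with the proofs.

\section{The Gorenstein kernel and its generators}\label{sec:statements}

\subsection{Notation}
We work over $\C$, with rational coefficients. For a class $x$ on
$\Mct_{g,n}$ let $\epsilon(x)=\int_{\oM_{g,n}}\overline x\lambda_g$, where
$\overline x$ is any extension of $x$. The Gorenstein kernel is
\[
\K_{g,n}=\{x\in R^*(\Mct_{g,n})\mid \epsilon(x\beta)=0
\text{ for all }\beta\in R^*(\Mct_{g,n})\}.
\]
The same formula defines $\epsilon$ on the moduli space $\A_g$ of
principally polarized abelian varieties, since $\lambda_g$ vanishes on the
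boundary of a toroidal compactification~\cite{CMOP}. The two evaluations
agree under push-forward by the Torelli map $\Tor\colon\Mct_g\to\A_g$.
Let $U_{g,n}\subset\Mct_{g,n}$ be the open locus of curves with no
component of genus $1$. We write $\iota_h$ for the map gluing one-pointed
curves of genera $h$ and $g-h$.

For an abelian scheme $\pi\colon J\to S$, the eigenspaces of
multiplication by integers give a decomposition
$H^k(J)=\bigoplus_{p+q=k}H^p(S,R^q\pi_*\Q)$. It respects products, as well
as pull-backs and push-forwards in $S$. We identify representations of
$\Sp_{2g}$ with local systems, the standard one being $V=R^1\pi_*\Q$. For an
irreducible representation $W$ of highest weight $\mu$ we put $n=|\mu|$ and
fix an embedding $W\subset V^{\otimes n}$. Then $H^p(S,W)$ is a direct summand
of $H^{p+n}(J^n)$, cut out by an algebraic correspondence.

\subsection{Product cycles}
Let $\pi\colon\X_g^s\to\A_g$ be the $s$-th fiber power of the universal
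abelian variety. Its tautological ring is generated by the lambda classes
and by the theta and Poincar\'e divisors, taken symmetric and trivial along
the zero section. Following~\cite{CDF}, let $\PR_{g,s}$ be the push-forward
of the fundamental class under the map
$\A_1\times\X_{g-1}^s\to\X_g^s$ given by the zero section on the elliptic
factor. Its tautological projection is the unique tautological class that
has the same pairing $\epsilon(\pi_*(-\cdot z))$ with all tautological $z$.
Let $\Delta_{g,s}$ be the difference between $\PR_{g,s}$ and its projection.
For $s=0$ it is
\[
\Delta_g=[\A_1\times\A_{g-1}]-c_g\lambda_{g-1},\qquad c_g=\frac{g}{6|B_{2g}|}.
\]
We use the following results of~\cite[Section 1.6]{COP}:
\begin{equation}\label{eq:COP}
\Tor^*\Delta_g\in\K_{g,0}\ \text{ for all } g\ge2,\qquad
\Tor^*\Delta_g=0\ \text{ for } g=2,3,4,5,7.
\end{equation}
Let $\aj\colon\Mct_{g,2s}\to\X_g^s$ be the Abel--Jacobi map of the divisors
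$p_1-p_2,\dots,p_{2s-1}-p_{2s}$. The classes $\aj^*\Delta_{g,s}$ are
tautological~\cite[Theorem 14]{CDF}.

\begin{theorem}\label{thm:kernel}
We have $\aj^*\Delta_{g,s}\in\K_{g,2s}$ for all $g,s\ge1$.
\end{theorem}

\begin{theorem}\label{thm:nonzero}
Let $g=6$ or $g\ge8$. Then $\Tor^*\Delta_g\ne0$ in $H^{2g-2}(\Mct_g)$.
Moreover, it is not a linear combination of classes
$\iota_{h*}(x\otimes x')$ with $0<h<g$, $x\in\K_{h,1}$, and $x'$ tautological.
\end{theorem}

\begin{remark}
Together with~\eqref{eq:COP}, this decides for every $g$ whether
$\Tor^*\Delta_g$ vanishes. The case $g=6$ was obtained by computer
in~\cite{COP,CLS}. The non-vanishing of $\Delta_g$ on $\A_g$, which is a
weaker statement, was proved in~\cite{IL} for $g=12$ and even $g\ge16$. The
relation of these cycles to modular forms of weight $2g$ is the subject
of~\cite{GGI}.
\end{remark}

\subsection{The question of generation}
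We understand generation in a broad sense. Let
$\I_{g,n}\subset R^*(\Mct_{g,n})$ be the smallest system of ideals that
contains all $\Tor^*\Delta_g$ and $\aj^*\Delta_{g,s}$ and is closed under
\begin{itemize}
\item relabeling of points, and pull-back and push-forward by forgetful maps;
\item $x\mapsto\iota_*(x\otimes\beta)$ and
$x\mapsto(\mathrm{id}\otimes\epsilon)\big(\iota^*x\cdot(1\otimes\beta)\big)$,
for any gluing map $\iota$ of two curves and any tautological class $\beta$.
\end{itemize}
These operations preserve the Gorenstein kernels, so
$\I_{g,n}\subset\K_{g,n}$ by Theorem~\ref{thm:kernel}. Our main result is
the following.

\begin{theorem}\label{thm:main}
We have $\I_{4,n}\ne\K_{4,n}$ for all sufficiently large $n$, and
$\I_{g,0}\ne\K_{g,0}$ for all sufficiently large $g$. The same holds for
their images in cohomology.
\end{theorem}

\subsection{A new class and its properties}
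Let $G=\Sp_8$ and $G_0=\Sp_4\times\Sp_4\subset G$. Let $W$ be an irreducible
representation of $G$ of highest weight $\mu$, and let $t\in W^{G_0}$.

Consider a stable tree of genus $4$ whose vertices of positive genus are
colored red and blue, each color having total genus $2$. On the
corresponding product of moduli spaces the Jacobian splits into two
abelian surfaces, so $t$ defines a flat section of $W$. We denote its
push-forward under the gluing map by the tree in square brackets, without
dividing by automorphisms. Chains are written as words. The letters
$\sR,\sB$ are vertices of genus $1$, the letters $\sR_2,\sB_2$ are vertices of
genus $2$, and a superscript $\psi$ is a psi class at the node. A pair in
parentheses is a trivalent rational vertex carrying the two entries. Define
$\y\in H^6(\Mct_4,W)$ by
\begin{equation}\label{eq:y}
\begin{split}
\y={}&[\sR_2^\psi\sB_2^\psi]
+\tfrac3{10}\big([\sR_2^\psi\sB\sB]+[\sB_2^\psi\sR\sR]\big)
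-\tfrac{21}{100}[\sR\sR\sB\sB]\\
&-[(\sR,\sR)\sB_2]-[(\sB,\sB)\sR_2]\\
&+\tfrac18\big([\sR\sB\sB\sR]+[\sB\sR\sR\sB]\big)-\tfrac14[\sR\sB\sR\sB].
\end{split}
\end{equation}
Let $J\to\Mct_4$ be the universal Jacobian, let $n=|\mu|$, and let
$\alpha\colon\Mct_{4,n}\to J^n$ be the Abel--Jacobi map of the divisors
$6p_i-K_C$.

\begin{theorem}\label{thm:y}\leavevmode
\begin{enumerate}
\item If $\mu_4\ge4$, then $\alpha^*\y$ is the cohomology class of an element
of $\K_{4,n}$.
\item There exist $W$ with $\mu_4\ge4$ and $t\in W^{G_0}$ such that
$\alpha^*\y$ is non-zero on $U_{4,n}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Product loci with twisted coefficients already explain the kernel in genus
$2$~\cite{Pet}, and the general formalism is developed in~\cite{PTY}. Our proof
of~(2) does not single out a particular $W$. For this reason we do not get
explicit bounds on $n$ and $g$ in Theorem~\ref{thm:main}.
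\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Purity and vanishing}\label{sec:tools}
A cohomology class on a smooth stack $Y$ is called pure if it extends to a
smooth compactification. Algebraic classes are pure. Let $Z\to Y$ be a proper
map with $Z$ smooth. By~\cite[Corollaire 8.2.8]{Del}, a pure class that vanishes
outside the image of $Z$ is the push-forward of a pure class on $Z$. We refer to
this as \emph{purity}. Applied to $J^n$, it gives the same statement with
coefficients in $W$.

In particular, let $\overline Y$ be a normal crossings compactification, and let
$\gamma\in H^*(\overline Y)$ vanish on the normalized boundary. Then
$\int_{\overline Y}\overline x\gamma$ depends only on the restriction of
$\overline x$ to $H^*(Y)$. Thus $\epsilon$ is defined on pure cohomology.

For $g\ge3$ and a non-trivial irreducible representation $V_\nu$ of $\Sp_{2g}$
we have
\begin{align}
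H^k(\A_g,V_\nu)&=0\quad\text{for } k<g,\label{eq:Borel}\\
H^1(\M_g,V_\nu)&=0\quad\text{for } \nu\ne(1,1,1).\label{eq:Johnson}
\end{align}
The first is Borel's vanishing theorem in the range established in~\cite{Tsh}.
The second follows from Johnson's work, see~\cite[Section 5]{Hain1}. Finally, by
the branching rule, an irreducible constituent $V_\nu$ of the restriction of $W$
from $\Sp_8$ to $\Sp_6$ satisfies
\begin{equation}\label{eq:branch}
\nu_1\ge\nu_2\ge\mu_4 .
\end{equation}
All intersections of boundary strata below are computed by the excess formula
of~\cite[Appendix A]{GP}.

\subsection{Product cycles lie in the kernel}

\begin{lemma}\label{lem:restriction}
Let $g\ge2$, let $V_\nu$ be a non-trivial irreducible representation of
$\Sp_{2g}$, and let $\ell\colon V_\nu\to\Q$ be invariant under
$\Sp_2\times\Sp_{2g-2}$. Then the map
$H^*(\A_g,V_\nu)\to H^*(\A_1\times\A_{g-1},\Q)$ induced by $\ell$ is zero.
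\end{lemma}

\begin{proof}
The target is $H^*(L,\Q)$, where $L=\Sp_{2g-2}(\Z)$. The map factors through the
cohomology of the stabilizer $L\ltimes N$ of a primitive vector in the plane on
which $\Sp_2$ acts. Here $N$ is a Heisenberg group, with Lie algebra
$\mathfrak n$. By the Nomizu--van Est theorem~\cite[Chapter VII]{Rag}, the
inclusion of invariant forms is a quasi-isomorphism from $C^*(\mathfrak n,V_\nu)$
to the twisted de Rham complex of the nilmanifold, after extending scalars to
$\mathbb R$. It is $L$-equivariant. So $H^*(L\ltimes N,V_\nu)$ is the
hypercohomology of $L$ with coefficients in $C^*(\mathfrak n,V_\nu)$, and our map
is induced by $\ell\colon C^0=V_\nu\to\Q$.

The diagonal torus of $\Sp_2$ acts on the space $V_\nu^{\mathfrak n}$ of
$0$-cocycles with the non-zero weight $\nu_1$. Hence $\ell$ vanishes on this space
and factors through $dC^0$. As $C^1$ is a semisimple $L$-module, we can extend it
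equivariantly to $C^1$. This is a null-homotopy of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Over $\A_1\times\A_{g-1}$, let $\tau$ be the product of the $s$ theta divisors of
the elliptic factor. Its push-forward is $\PR_{g,s}$, and its cohomology class is a
vector in $\Lambda^{2s}(V^{\oplus s})$ fixed by $\Sp_2\times\Sp_{2g-2}$. Let
$\tau_0$ be the projection of this vector to the $\Sp_{2g}$-invariants. By invariant
theory, $\tau_0$ is a polynomial in the theta and Poincar\'e divisors. If $g=1$, then
$\PR_{1,s}$ is tautological and there is nothing to prove. If $g\ge2$,
Lemma~\ref{lem:restriction} applied to the pairing with $\tau-\tau_0$ gives
\begin{equation}\label{eq:PR}
\pi_*(\PR_{g,s}\cdot z)=[\A_1\times\A_{g-1}]\cdot\pi_*(\tau_0z)\in H^*(\A_g)
\end{equation}
for every class $z$ on $\X^s_g$.

For tautological $z$ the class $\pi_*(\tau_0z)$ is tautological. Since
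$c_g\lambda_{g-1}$ is the projection of $[\A_1\times\A_{g-1}]$, we get
\begin{equation}\label{eq:Delta}
\Delta_{g,s}=\PR_{g,s}-c_g\lambda_{g-1}\tau_0 .
\end{equation}
(The projection is given by a determinant in~\cite{CDF}.) Now take
$z=\aj_*\beta$ in~\eqref{eq:PR}, with $\beta\in R^*(\Mct_{g,2s})$. If $f$ forgets
all the marked points, then
\[
\epsilon(\aj^*\Delta_{g,s}\cdot\beta)
=\epsilon\big(\Tor^*\Delta_g\cdot f_*(\aj^*\tau_0\cdot\beta)\big).
\]
The class $f_*(\aj^*\tau_0\cdot\beta)$ is tautological, so this is zero
by~\eqref{eq:COP}.
\end{proof}

\subsection{Intersection with the divisor of type $(2,2)$}

\begin{lemma}\label{lem:22}
We have $\iota_2^*\y=0$.
\end{lemma}

\begin{proof}
On $\Mct_{2,1}$ let $\delta$ and $\sigma$ be the push-forwards of $1$ from
$\Mct_{1,2}\times\M_{1,1}$ and from $\M_{0,3}\times\M_{1,1}^2$. The group
$R^2(\Mct_{2,1})$ is one-dimensional, $\epsilon(\psi^2)=7/5760$, and
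$\epsilon(\sigma)=1/576$. On $\Mct_{1,2}$ both psi classes equal the boundary
divisor. Therefore
\begin{equation}\label{eq:genus2}
\psi^2=\tfrac7{10}\sigma,\qquad\psi\delta=\sigma .
\end{equation}

A stable tree of genus $4$ has at most one edge of type $(2,2)$. First consider the
terms of $\iota_2^*\y$ in which the first side is red and the second is blue. They come
from the first two lines of~\eqref{eq:y}. With primes marking the second factor, their
sum is $t$ times
\[
-(\psi+\psi')\Big(\psi\psi'+\tfrac3{10}(\psi\delta'+\delta\psi')
-\tfrac{21}{100}\delta\delta'\Big)+\sigma\psi'+\psi\sigma' .
\]
This is zero by~\eqref{eq:genus2}. The same holds with the colors exchanged.

In the remaining terms each side has both colors. They come from the third line. Let
$\delta_\sR$ and $\delta_\sB$ be the two colorings of $\delta$, indexed by the color of
the component with the marked point, and let $\sigma$ now have one tail of each color. Put
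$T_c=\sigma\otimes\delta_c+\delta_c\otimes\sigma$, with coefficient $t$. The three chains
pull back to $-2T_\sB$, $-2T_\sR$, and $-T_\sB-T_\sR$, respectively. With the coefficients
$\frac18,\frac18,-\frac14$ they cancel.
\end{proof}

\subsection{Intersection with the divisor of elliptic tails}
Products of two classes with coefficients in $W$ are contracted by the invariant form on $W$.

\begin{lemma}\label{lem:13}
If $\mu_4\ge4$, then $\epsilon(\y\cdot\iota_{1*}b)=0$ for every pure class
$b\in H^2(\M_{1,1}\times\Mct_{3,1},W)$.
\end{lemma}

\begin{proof}
Formula~\eqref{eq:y} is symmetric in the colors, so it is enough to treat the terms of
$\iota_1^*\y$ in which the distinguished tail is red. Let $z$ be the marked point of
$\Mct_{3,1}$, and let $\sR_z$ be a red elliptic vertex carrying $z$. Put
\begin{gather*}
X_1=[(z,\sR)\sB_2^\psi],\qquad X_2=[(z,\sR)\sB\sB],\qquad X_3=[\sR_z(\sB,\sB)],\\
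X_4=[(z,\sB)\sR\sB],\qquad X_5=[(z,\sB)\sB\sR].
\end{gather*}
The nine strata of~\eqref{eq:y}, in their order, contribute
\[
X_1,\quad X_2,\quad 0,\quad 0,\quad 0,\quad X_3,\quad -2X_5,\quad 2X_4,\quad X_5-X_4 .
\]
In the third and fourth cases the excess term of the outer red vertex cancels the term in
which the inner one becomes a tail. In the fifth case the excess class is zero. The total is
\[
X=X_1+\tfrac3{10}X_2-X_3+\tfrac12X_4-\tfrac12X_5\in H^6(\Mct_{3,1},W'),
\]
where $W'\subset W$ is the space of invariants of the group $\Sp_2$ of the distinguished tail.
So we may assume that $b\in H^2(\Mct_{3,1},W')$.

We claim that $H^2(\M_{3,1},W')=0$. By~\eqref{eq:Johnson} and~\eqref{eq:branch}, the groups
$H^0(\M_3,W')$ and $H^1(\M_3,V\otimes W')$ vanish. We may assume $t\neq0$. Then $-1\in G$ acts
trivially on $W$, and so $-1\in\Sp_6$ acts trivially on $W'$. The Torelli map identifies the
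coarse space of $\M_3$ with the complement of a subset of codimension $2$ in that of $\A_3$,
and it identifies the automorphism groups up to $\pm1$. Hence
$H^2(\M_3,W')=H^2(\A_3,W')$, which is zero by~\eqref{eq:Borel}. The claim follows from the Leray
spectral sequence.

Thus $b$ is a sum of push-forwards of flat sections $t'$ from the two boundary divisors of
$\Mct_{3,1}$. Call the divisor $T$ if $z$ is on the side of genus $2$, and $Z$ otherwise. In each
term of the intersection with $X_i$, the number $\langle t,t'\rangle$ depends only on the color of
the side of genus $1$. Indeed, this color determines the two splittings of $V$ up to simultaneous
conjugation. We therefore record the intersection numbers separately for the two colors.
By~\eqref{eq:genus2} they are as follows, in units of the evaluation of a trivalent rational tree
with elliptic tails:
\[
\begin{array}{c|rrrrr}
 &X_1&X_2&X_3&X_4&X_5\\\hline
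T,\ \text{red}&0&0&1&1&-1\\
Z,\ \text{red}&-7/10&-1&-1&0&0\\
T,\ \text{blue}&1&0&0&-1&1\\
Z,\ \text{blue}&0&0&0&-1&-1
\end{array}
\]
Each row is orthogonal to $(1,\frac3{10},-1,\frac12,-\frac12)$.
\end{proof}

\subsection{Pairing with tautological classes}

\begin{proof}[Proof of Theorem~\ref{thm:y}\,(1)]
By invariant theory, $t$ is a polynomial in the Poincar\'e divisors of the red and blue surfaces.
The forgetful map $\Mct_{4,n}\to\Mct_4$ is flat. Hence $\alpha^*\y$ is a sum of push-forwards, from
boundary strata, of polynomials in divisor classes. Divisor classes on these strata are
tautological~\cite{AC}, so $\alpha^*\y$ is tautological.

Let $\beta\in R^{2+n/2}(\Mct_{4,n})$ be a class of complementary degree. Identify $R^7\pi_*\Q$ with
$V$ by duality, and let $b\in H^4(\Mct_4,W)$ be the corresponding component of $\alpha_*\beta$. Then
$\epsilon(\alpha^*\y\cdot\beta)=\pm\epsilon(\y\cdot b)$. If $b$ vanishes on $\M_4$, then
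$b=\iota_{1*}b_1+\iota_{2*}b_2$ by purity, and Lemmas~\ref{lem:22} and~\ref{lem:13} finish the proof.

Over $\M_4$ the map $\alpha$ factors through the fiber power $\mathcal C^n$ of the universal curve.
The push-forward of $\beta$ to $\mathcal C^n$ is a polynomial in kappa classes, canonical classes, and
diagonals. It is therefore a sum of kappa polynomials times external products of blocks, where a block
is the class $K^a$ on the small diagonal of some $\mathcal C^m$. The push-forward of this block to $J^m$
has its component with coefficients in $(R^7\pi_*\Q)^{\otimes m}$ in
\[
H^k(\M_4,V^{\otimes m}),\qquad k=m-2+2a .
\]
This component is zero for $(m,a)=(1,0)$, and it is an invariant tensor for $(m,a)=(2,0)$. In all other
cases $m\le3k$. In a term that contributes to $b$, the degrees $k$ add up to at most $4$. Such a term thus
comes from $H^4(\M_4,V^{\otimes m})$ with $m\le12$, by inserting invariant tensors. Since $|\mu|\ge16$, the
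representation $W$ does not occur in $V^{\otimes m}$. So $b$ vanishes on $\M_4$.
\end{proof}

\subsection{Non-vanishing by real multiplication}
Let $i\colon\A_2\times\A_2\to\A_4$ be the product map.

\begin{proposition}\label{prop:RM}
There exist $W$ with $\mu_4\ge4$ and $t\in W^{G_0}$ such that $i_*t\ne0$ in $H^8(\A_4,W)$.
\end{proposition}

\begin{proof}
We may use complex coefficients.

\emph{Step 1: invariant functions.}
Let $\mathcal P\cong G/G_0\times G/G_0$ be the variety of pairs $(e,r)$ of endomorphisms of $\C^8$,
self-adjoint for the symplectic form, with
\[
e^2=e,\qquad\operatorname{rk}e=4,\qquad r^2=5,\qquad\operatorname{tr}r=0 .
\]
The ring $\mathcal O=\C[\mathcal P]^G$ is spanned by the functions
$f_{t,u}(e,r)=\langle t_e,u_r\rangle$. Here $W$ runs over the irreducible representations,
$t,u\in W^{G_0}$, and $t_e,u_r$ are their translates to $e$ and $r$. By the Harish-Chandra isomorphism,
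there is a central element $\mathcal D$ of the enveloping algebra of $G$ acting on $W$ by
\[
\chi(\mu)=\prod_{j=1}^4\prod_{k=1}^4\big((\mu_j+5-j)^2-k^2\big).
\]
This number is non-zero exactly when $\mu_4\ge4$. Acting on the first factor of $\mathcal P$, the element
$\mathcal D$ is a differential operator on $\mathcal O$, of some order $d$, and
$\mathcal Df_{t,u}=\chi(\mu)f_{t,u}$. By the Cartan--Helgason theorem~\cite[Chapter V, Theorem 4.1]{Hel},
$W^{G_0}\ne0$ for $\mu=(4,4,4,4)$. So we can fix $f_0\in\mathcal O$ with $\mathcal Df_0\ne0$.

\emph{Step 2: the choice of $r$.}
For a general pair $(e,r)$, the operator $ere$ on the image of $e$ has two symplectic eigenplanes
$V_1,V_3$, with eigenvalues $p\ne p'$ different from $\pm\sqrt5$. Put $V_2=(r-p)V_1$ and $V_4=(r-p')V_3$.
These four planes are symplectic and mutually orthogonal. In suitable symplectic bases, with scalar
$2\times2$ blocks as entries,
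\begin{equation}\label{eq:pair}
e=\operatorname{diag}(1,0,1,0),\qquad
r=\begin{pmatrix}p&q\\q&-p\end{pmatrix}\oplus\begin{pmatrix}p'&q'\\q'&-p'\end{pmatrix},
\end{equation}
where $p^2+q^2=p'^2+q'^2=5$. Rational points are Zariski dense on this conic. Hence we can fix a rational
pair $(e_0,r)$ of the form~\eqref{eq:pair}, with $p\ne p'$, such that $\mathcal Df_0$ does not vanish at its
image $x_0\in\operatorname{Spec}\mathcal O$.

\emph{Step 3: a functional.}
The points of the Siegel space $\mathfrak H_4$ at which $r$ preserves the Hodge structure form a copy of
$\mathfrak H_2\times\mathfrak H_2$. Let $Y$ be its quotient by a neat congruence subgroup of the centralizer
of $r$ in $\Sp_8(\Z)$. It is smooth of dimension $6$, with a finite map $\rho\colon Y\to\A_4$. Choose a simple
normal crossings compactification $\overline Y$ over which the family extends to a semi-abelian scheme. A
multiple of $r$ extends to this scheme~\cite[Proposition I.2.7]{FC}. So the Hodge bundle splits into
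eigenbundles $\E_\pm$ of rank $2$.

The class $c_2(\E_+)$ vanishes on every boundary divisor, by the following variant of the argument for
$\lambda_g$ in~\cite{CMOP}. The torus part at the generic point of the divisor is non-zero, and it extends to a
subtorus over the whole divisor~\cite[Proposition I.2.9]{FC}. Its rational characters form a vector space over
$\Q(r)=\Q(\sqrt5)$, with finite monodromy. Hence $\E_+$ has a non-zero trivial quotient on a finite cover of
the divisor.

Let $C$ run over the finitely many connected components of $Y\times_{\A_4}(\A_2\times\A_2)$. The splitting and
the endomorphism $r$ give a point $x_C\in\operatorname{Spec}\mathcal O$, constant along $C$. Let $z_C$ be the
contribution of $C$ to the cycle class $\rho^*i_*1$, which has dimension $2$. Put
\[
m_C=\int_{\overline Y}\overline{z}_C\,c_2(\E_+),\qquad \mathcal L(f)=\sum_Cm_Cf(x_C),\quad f\in\mathcal O .
\]
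The vector $u_r$ is a flat section of $W$ on $Y$, and
$\langle\rho^*i_*t,u_r\rangle=\sum_Cf_{t,u}(x_C)z_C$ in $H^8(Y)$. By purity,
\begin{equation}\label{eq:L}
i_*t=0\quad\Longrightarrow\quad\mathcal L(f_{t,u})=0\ \text{ for all }u .
\end{equation}

\emph{Step 4: positivity.}
There is a component $C$ with $x_C=x_0$, because for any elliptic curves $E,E'$ the product
$E\times E\times E'\times E'$ carries both $e_0$ and $r$. On every such component, $ere$ has the rational
eigenvalues $p,p'$. The planes of Step~2 are then rational Hodge substructures with $V_1\cong V_2$ and
$V_3\cong V_4$. So each irreducible component of $C$ is finitely covered by a product of two modular curves,
over which the family is isogenous to $E^2\times E'^2$. In particular, $C$ has the expected dimension $2$, and
$z_C$ is a non-zero effective cycle. On the product of the compactified modular curves, $\E_+$ is the sum of the
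two Hodge line bundles, which have positive degrees. Thus $m_C>0$.

\emph{Step 5: conclusion.}
By the Chinese remainder theorem there is $f\in\mathcal O$ with $f\equiv f_0$ modulo $\mathfrak m_{x_0}^{d+1}$
and $f\in\mathfrak m_{x_C}^{d+1}$ whenever $x_C\ne x_0$. Then
\[
\mathcal L(\mathcal Df)=(\mathcal Df_0)(x_0)\sum_{x_C=x_0}m_C\ne0 .
\]
The function $\mathcal Df$ is a sum of functions $f_{t,u}$ with $\mu_4\ge4$. By~\eqref{eq:L}, one of the classes
$i_*t$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:y}\,(2)]
Take $W$ and $t$ from Proposition~\ref{prop:RM}. Let $\A^\circ\subset\A_4$ be the complement of the image of
$\A_1\times\A_3$, which has codimension $3$. By~\eqref{eq:Borel} and~\eqref{eq:branch} we have
$H^2(\A_1\times\A_3,W)=0$. So $i_*t$ is non-zero on $\A^\circ$, by purity.

The preimage of $\A^\circ$ in $\Mct_4$ is $U_{4,0}$, where only the first term of~\eqref{eq:y} survives. As $\psi$
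has degree $2$ on the general fiber of $\Mct_{2,1}\to\A_2$, we get $\Tor_*\y=4i_*t$ on $\A^\circ$. Hence $\y\ne0$ on
$U_{4,0}$.

Finally, $\alpha_*\alpha^*\y=\y\cdot\alpha_*1$. The component of this class in
$H^6(U_{4,0},(R^7\pi_*\Q)^{\otimes n})$ is obtained from $\y$ by multiplying each factor $V$ by the class of the
curve in its Jacobian, a positive multiple of $\theta^3$. This operation is an isomorphism by hard Lefschetz.
Therefore $\alpha^*\y\ne0$ on $U_{4,n}$.
\end{proof}

\subsection{Failure of generation}

\begin{lemma}\label{lem:I}
Every element of $\I_{4,n}$ vanishes in $H^*(U_{4,n})$.
\end{lemma}

\begin{proof}
We work in cohomology. Call a class in $\K_{h,m}$ elementary if it pulls back to zero on every boundary divisor
with two sides of positive genus and, when $h\le4$, also vanishes on $U_{h,m}$.

The generators of $\I$ are elementary. To see this we use~\eqref{eq:Delta}. Let $h=h_1+h_2$ with $h_1,h_2>0$. On
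$\A_{h_1}\times\A_{h_2}$ the class $\lambda_{h-1}$ vanishes, because the top lambda class of each factor does. The
fiber product with $\A_1\times\A_{h-1}$ has two components, with excess bundles $\E_1^\vee\otimes\E_{h_2}^\vee$ and
$\E_1^\vee\otimes\E_{h_1}^\vee$, whose Euler classes vanish~\cite[Section 2]{COP}. So $\PR_{h,s}$ also pulls back
to zero. Next, $\aj^*\PR_{h,s}$ is supported outside $U_{h,2s}$. For $2\le h\le4$ so is $\lambda_{h-1}$,
by~\eqref{eq:COP}, and $U_{1,m}$ is empty.

Elementary classes form ideals, and they are preserved by forgetful pull-backs and push-forwards. The pull-back of
an elementary class to a stratum is zero unless the stratum has a single vertex of positive genus. In that case its
K\"unneth components at this vertex are elementary.

Let $\I'$ be the span of the push-forwards from strata of products $\bigotimes_vx_v$ of tautological classes, at
least one of which is elementary. Then $\I'\subset\K$. By the previous paragraph and the excess formula, $\I'$ is a
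system of ideals closed under forgetful maps and gluing push-forwards, and a gluing pull-back maps it to
$\I'\otimes R^*+R^*\otimes\I'$. Pairing the second factor with a tautological class kills the second summand. Hence
$\I\subset\I'$. In genus $4$ every vertex has genus at most $4$, so all elements of $\I'_{4,n}$ vanish on $U_{4,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:y} gives $x\in\K_{4,n}$, for some $n\ge16$, that is non-zero in $H^*(U_{4,n})$. Pull-back by a
forgetful map preserves both properties. So the first assertion follows from Lemma~\ref{lem:I}.

For every large $g$ we can write $g-4=h_1+\dots+h_n$ with $h_{k+1}\ge h_k+5$ and $h_n<2h_1$. Consider the gluing map
\[
\xi\colon\Mct_{4,n}\times\prod_{k=1}^n\Mct_{h_k,1}\longrightarrow\Mct_g .
\]
It is an embedding. Indeed, for a curve in the image, a node cutting off a subcurve of genus $h_k$ cuts off either
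the $k$-th tail or a part of a tail of larger genus. So $n$ disjoint such subcurves, of genera $h_1,\dots,h_n$, are
the given tails, by descending induction on $k$.

Put $x'=\xi_*(x\otimes1)\in\K_{g,0}$. Then $\xi^*x'=x\prod_k(-\psi_k-\psi_k')$, where $\psi_k'$ is the psi class of
the $k$-th tail. Multiply by $\prod_k(\psi_k')^{2h_k-3}$ and apply $\epsilon$ on all the tails. The result is a
non-zero multiple of $x$, since $\int_{\oM_{h,1}}\psi^{2h-2}\lambda_h\ne0$~\cite{FP}. These operations preserve
$\I$, so $x'\notin\I_{g,0}$, even in cohomology.
\end{proof}

\subsection{Double ramification cycles and periods of cusp forms}
It remains to prove Theorem~\ref{thm:nonzero}. We pair $\Tor^*\Delta_g$ with a class on $\oM_g$ that vanishes outside
compact type. Detecting classes of a similar kind, found by computer, are used in~\cite{Pix} for $\M_{25}$. Ours are
two-loop analogues of the necklace classes of~\cite{OP,BSS}.

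Let $D_h(a_1,\dots,a_n)=\lambda_h\DR_h(a_1,\dots,a_n)\in R^{2h}(\oM_{h,n})$, where $\DR_h$ is the double ramification
cycle. By Hain's formula~\cite{Hain2}, it is a homogeneous polynomial of degree $2h$ in the $a_i$. It vanishes on the
non-separating divisor. On a separating divisor it is the product of the classes $D$ of the two sides, with balancing
weights at the node. Let $\delta_S$ be the sum of the separating divisors with exactly the points $S$ on one side, and
put $a_S=\sum_{i\in S}a_i$. Subtracting the formulas of~\cite[Theorem 4]{BSSZ} for the first two points and multiplying
by $\lambda_h$, we get
\begin{equation}\label{eq:BSSZ}
(a_1\psi_1-a_2\psi_2)D_h=\sum_{S\ni1,\ S\not\ni2}a_S\,\delta_S\,D_h .
\end{equation}
With $\xi$ denoting the maps that glue the points of opposite weights, define
\begin{align*}
N_h&=\xi_*D_{h-1}(1,-1,0)\in R^{2h-1}(\oM_{h,1}),\\
F(a,b)&=ab\cdot\xi_*D_{g-2}(a,-a,b,-b)\in R^{2g-2}(\oM_g).
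\end{align*}
Call a linear functional $\varphi$ on the homogeneous polynomials of degree $2g-2$ in $a,b$ \emph{admissible} if it is
invariant under $a\leftrightarrow b$, vanishes on the polynomials even in $b$, and vanishes on the symmetric polynomials
in $a,b,c$, where $c=-a-b$. Put $Z_\varphi=\varphi(F)$.

\begin{lemma}\label{lem:Z}
The class $N_h$ vanishes on all boundary divisors. If $\varphi$ is admissible, then $Z_\varphi$ pulls back to zero under
the gluing map $j\colon\oM_{g-1,2}\to\oM_g$, and
\begin{equation}\label{eq:Zsep}
\iota_h^*Z_\varphi=2\varphi\big(a^{2h-1}b^{2g-2h-1}\big)\,N_h\otimes N_{g-h},\qquad0<h<g .
\end{equation}
\end{lemma}

\begin{proof}
Consider first a separating divisor. A side of positive genus containing no loop has all weights zero, so it contributes
zero. This gives the vanishing for $N_h$. For $Z_\varphi$ it leaves the two terms with one loop on each side, whose sum
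is~\eqref{eq:Zsep}.

The pull-back of $\xi_*D_{g-2}(a,-a,b,-b)$ under $j$ has two kinds of terms, each taken with both orientations of the
edge being cut. Either we cut one of the two loops and insert its excess class, or we cut the new edge of one of the
divisors $\delta_1,\dots,\delta_4,\delta_{13},\delta_{14}$. By~\eqref{eq:BSSZ}, the excess term of the first loop is
\[
-(\psi_1+\psi_2)D_{g-2}=-\Big(\delta_1+\delta_2+\frac{a+b}a\delta_{13}+\frac{a-b}a\delta_{14}\Big)D_{g-2},
\]
and similarly for the second loop. On $\delta_1,\dots,\delta_4$ a loop becomes a cycle of two edges, and cutting either
edge gives the same class. So these terms cancel. The same cancellation, for $\delta_1$ and $\delta_{13}$ on
$\oM_{h-1,3}$, shows that $N_h$ vanishes on the non-separating divisor.

For $a+b+c=0$, let $\Theta(a,b;c)\in R^*(\oM_{g-1,2})$ be obtained from
$\sum_{h_1+h_2=g-2}D_{h_1}(a,b,c)\otimes D_{h_2}(-a,-b,-c)$ by gluing the two first points and the two second points. It
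is symmetric in $a$ and $b$, and in its two marked points. The terms coming from $\delta_{13}$ add up to
\[
2\Big(\Theta(a,b;c)+\frac ca\Theta(b,c;a)+\frac cb\Theta(c,a;b)\Big),
\]
and those from $\delta_{14}$ are obtained by $b\mapsto-b$. Therefore
\[
j^*F=2\big(\Sigma(a,b)-\Sigma(a,-b)\big),\qquad
\Sigma=ab\,\Theta(a,b;c)+bc\,\Theta(b,c;a)+ca\,\Theta(c,a;b).
\]
As $\varphi$ kills the even part, $j^*Z_\varphi=4\varphi(\Sigma)$. This is zero because $\Sigma$ is symmetric in $a,b,c$.
\end{proof}

\begin{lemma}\label{lem:periods}
If $g=6$ or $g\ge8$, there is an admissible $\varphi$ with $\varphi(ab^{2g-3})\ne0$.
\end{lemma}

\begin{proof}
This follows from the classical Eichler--Shimura relations. For these $g$ there is a normalized cuspidal Hecke eigenform
$f$ of weight $2g$ for $\mathrm{SL}_2(\Z)$. For a real polynomial $P$ put
\[
\varphi(P)=\operatorname{Re}\int_0^{i\infty}f(z)P(z,1)\,dz .
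\]
Since $f$ is real on the imaginary axis, $\varphi$ kills the even monomials. The substitution $z\mapsto-1/z$ gives the
symmetry in $a,b$. If $P$ is symmetric in $a,b,c$, the integrand is invariant under $z\mapsto-1/(z+1)$, which rotates the
ideal triangle with vertices $0,-1,\infty$. The integrals over its three sides are then equal and add up to zero, so
$\varphi(P)=0$. Finally, $\varphi(a^{2g-3}b)$ is a non-zero multiple of $L(f,2g-2)$, which is given by an absolutely
convergent Euler product. The conditions on $\varphi$ are defined over $\Q$, so there is also a rational solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonzero}]
The classes $N_h$ and $\lambda_h\lambda_{h-1}$ vanish on the boundary. They define functionals on $R^{h-1}(\M_{h,1})$,
which has dimension at most one~\cite{Loo}. The second functional is non-zero~\cite{FP}. So is the first, because
\[
\int_{\oM_{h,1}}N_h\psi^{h-1}=\int_{\oM_{h-1,3}}D_{h-1}(1,-1,0)\,\psi_3^{h-1}=\frac1{4^{h-1}(2h-1)!!}.
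\]
Indeed, by~\cite{Bur} this integral is the coefficient of the linear term in the $(h-1)$-st KdV flow. Thus
$N_h=\gamma_h\lambda_h\lambda_{h-1}$ as functionals on tautological classes, with $\gamma_h\ne0$.

Take $\varphi$ from Lemma~\ref{lem:periods}. By Lemma~\ref{lem:Z} and purity, $Z_\varphi$ defines a functional on the pure
part of $H^{2g-2}(\Mct_g)$. By~\eqref{eq:Zsep} and the previous paragraph, it kills every class $\iota_{h*}(x\otimes x')$
with $x\in\K_{h,1}$. It remains to show that it does not kill $\Tor^*\Delta_g$.

We have $Z_\varphi\lambda_{g-1}=0$, since $\lambda_{g-1}$ vanishes on $\oM_{g-2,4}$. By the excess intersection calculation
of~\cite{COP}, the class $\Tor^*[\A_1\times\A_{g-1}]$ is the sum of a class $\iota_{1*}w$, with $w$ tautological, and of
classes supported on trees with at least two edges. Both $Z_\varphi$ and $\lambda_g\lambda_{g-2}$ vanish on such trees, and
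$\iota_1^*(\lambda_g\lambda_{g-2})=\lambda_1\otimes\lambda_{g-1}\lambda_{g-2}$. Using~\eqref{eq:Zsep} and
then~\eqref{eq:COP}, we obtain
\begin{align*}
\int_{\oM_g}Z_\varphi\cdot\overline{\Tor^*\Delta_g}
&=2\gamma_1\gamma_{g-1}\,\varphi(ab^{2g-3})\,
\epsilon\big(\lambda_{g-2}\Tor^*[\A_1\times\A_{g-1}]\big)\\
&=2\gamma_1\gamma_{g-1}\,\varphi(ab^{2g-3})\,c_g\int_{\oM_g}\lambda_g\lambda_{g-1}\lambda_{g-2}.
\end{align*}
The last integral is non-zero~\cite{FP}, and the theorem follows.
\end{proof}

\end{document}
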